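\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\db}{\bar{\partial}}

\begin{document}

\title{K\"ahler-Ricci flow with Ricci potential small in measure}
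\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a K\"ahler metric in the anticanonical class of a Fano manifold of dimension $n$, with Ricci potential $u$, and let $\lambda$ be the smallest eigenvalue above $1$ of its weighted Laplacian. We prove that the K\"ahler-Ricci flow starting from $g$ converges exponentially fast to a K\"ahler-Einstein metric if $\|1-e^{-u}\|_{L^1}\leq c_n(1-\lambda^{-1})$. This removes the hypotheses on the curvature, the diameter and the Futaki invariant from a theorem of Z.~L.~Zhang. The linear dependence on $\lambda-1$ is optimal. Among manifolds with vanishing Futaki invariant, the best constant lies between $\frac{1}{3000}(n+1)^{-6}$ and $8/n$ for every $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper takes up a problem studied by Chen and Li \cite{ChLi} and by Z.~L.~Zhang \cite{Zh2}: to decide, from an almost Einstein initial metric alone, that the K\"ahler-Ricci flow converges. Convergence always refers to the given complex structure.

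Let $(M,g,J)$ be a compact K\"ahler manifold of complex dimension $n$ and volume $\V$, with K\"ahler form in $\pi c_1(M;J)$. Its Ricci potential $u$ is defined by
\begin{equation}\label{RP}
R_{i\bar j}+\partial_i\partial_{\bar j}u=g_{i\bar j},\qquad \frac1{\V}\int_Me^{-u}dv=1.
\end{equation}
The operator $L=-\triangle+g^{i\bar j}\nabla_iu\nabla_{\bar j}$, acting on complex-valued functions, is self-adjoint in $L^2(e^{-u}dv)$. By Futaki \cite{Fu}, its positive eigenvalues are at least $1$, and the eigenfunctions with eigenvalue $1$ correspond to the holomorphic vector fields. We write $\lambda(g)$ for the smallest eigenvalue greater than $1$. The K\"ahler-Ricci flow
\[
\frac{\partial}{\partial t}g_{i\bar j}=-R_{i\bar j}+g_{i\bar j},\qquad g(0)=g_0,
\]
exists for all time \cite{Ca}. The main theorem of \cite{Zh2} says that it converges exponentially fast to a K\"ahler-Einstein metric if the Futaki invariant vanishes and
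\begin{equation}\label{old}
\mathrm{bisc}(g_0)\geq-\Lambda,\quad \diam(M,g_0)\leq D,\quad\lambda(g_0)\geq1+\delta,\quad\|\nabla u_0\|_{C^0}\leq\epsilon.
\end{equation}
The proof there produces $\epsilon=\epsilon(n,\delta,\Lambda,D)$. We show that the conditions on the Futaki invariant, the curvature and the diameter can all be dropped, and that no derivative of $u_0$ is needed.

\begin{theorem}\label{main}
For every $n$ there is $c_n>0$ with the following property. Let $(M,g_0,J)$ be a compact K\"ahler manifold of dimension $n$ with K\"ahler form in $\pi c_1(M;J)$. If
\begin{equation}\label{new}
\frac1{\V}\int_M|1-e^{-u_0}|\,dv\leq c_n\Big(1-\frac1{\lambda(g_0)}\Big),
\end{equation}
then the K\"ahler-Ricci flow starting from $(g_0,J)$ converges exponentially fast to a K\"ahler-Einstein metric $(g_\infty,J)$.

If the Futaki invariant is known to vanish, the same holds with $c_n$ replaced by $\dfrac1{3000(n+1)^6}$.
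\end{theorem}

A K\"ahler-Einstein metric satisfies (\ref{new}). Thus a Fano manifold is K\"ahler-Einstein if and only if it carries one metric satisfying (\ref{new}). In terms of the quantities used in \cite{Zh2}, we obtain the following.

\begin{corollary}\label{cor}
Suppose that $\lambda(g_0)\geq1+\delta$, and put $\epsilon=c_n\delta/(1+\delta)$. The conclusion of Theorem \ref{main} holds if $g_0$ satisfies either
\[
\frac1{\V}\int_M|\nabla u_0|^2dv\leq\epsilon^2\qquad\text{or}\qquad\frac1{\V}\int_M(R-n)^2dv\leq\lambda_1\epsilon^2.
\]
Here $R$ is the scalar curvature and $\lambda_1$ is the first positive eigenvalue of $-\triangle$.
\end{corollary}

The next theorem shows that the dependence on the eigenvalue cannot be improved, even under all the hypotheses (\ref{old}). It also shows that (\ref{new}) with a constant independent of $n$ is not sufficient.

\begin{theorem}\label{sharp}
For every $n\geq3$ there is a Fano manifold of dimension $n$, with vanishing Futaki invariant and with no K\"ahler-Einstein metric, which carries K\"ahler metrics $g_j$ in $\pi c_1$ such that $\lambda(g_j)\to1$ and
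\[
\frac1{\V}\int_M|1-e^{-u_j}|\,dv_{g_j}\leq\frac8n\Big(1-\frac1{\lambda(g_j)}\Big),\qquad
\|\nabla u_j\|_{C^0}\leq C(\lambda(g_j)-1).
\]
Here $C$ is independent of $j$, and the curvature and diameter of $g_j$ are uniformly bounded.
\end{theorem}

The curvature hypothesis can be removed because the eigenvalue gap is controlled by the oscillation of the K\"ahler potential alone.

\begin{theorem}\label{harnack}
If $g$ and $g'_{i\bar j}=g_{i\bar j}+\partial_i\partial_{\bar j}\psi$ are K\"ahler metrics in $\pi c_1(M;J)$, then
\[
1-\frac1{\lambda(g')}\geq e^{-2\osc(\psi)}\Big(1-\frac1{\lambda(g)}\Big).
\]
\end{theorem}

From this we derive a quantitative form of Berndtsson's convexity theorem \cite{Bern}, involving the eigenvalue of the initial metric only. We apply it to a destabilizing valuation to show that (\ref{new}) forces K-polystability.

\begin{remark}
The new part of Theorem \ref{main} is the implication from (\ref{new}) to K-polystability. The K\"ahler-Einstein metric then comes from the solution of the Yau-Tian-Donaldson conjecture \cite{CDS,Ti2}. The exponential convergence comes from the theorem of Perelman and Tian-Zhu \cite{TiZh}, in the form proved by Collins and Sz\'ekelyhidi \cite{CoSz}.
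\end{remark}

We now describe the earlier work. Phong and Sturm \cite{PhSt}, Phong, Song, Sturm and Weinkove \cite{PSSW}, and Zhang \cite{Zh1} obtained convergence from an eigenvalue gap along the entire flow. Conditions on the initial metric were given by Chen, Li and Wang \cite{ChLiWa}, Chen and Li \cite{ChLi}, and Zhang \cite{Zh2}; each includes a curvature bound. Chen, Sun and Wang \cite{CSW} later related the limit of the flow to K-stability. The closest later criterion that we know is due to Guo, Phong and Sturm \cite{GPS}. For vanishing Futaki invariant, they showed that a K\"ahler-Einstein metric exists exactly when $\lambda-1$ has a positive lower bound on every set of metrics on which $u$, $\nabla u$ and $R$ are bounded and the K-energy is bounded above. Theorem \ref{main} needs the gap of a single metric, and it is quantitative.

Several of our arguments have precedents. The variation of ordinary Laplace eigenvalues in a K\"ahler class was computed by Apostolov, Jakobson and Kokarev \cite{AJK}. On Riemann surfaces, H.~Liu \cite{Liu} compared these eigenvalues through the oscillation of the potential. L.~Li \cite{LiL} studied Berndtsson's convexity by means of the spectrum of $L$. In Donaldson's moment map picture \cite{Do}, the left side of (\ref{new}) is a norm of the moment map, and Theorem \ref{harnack} plays the role of self-concordance in convex optimization \cite{Bach}. The examples in Theorem \ref{sharp} extend threefolds studied by S\"u\ss{} \cite{Su}.

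In \S2 we prove Theorems \ref{harnack} and \ref{main} and Corollary \ref{cor}. In \S3 we prove Theorem \ref{sharp}, and \S4 contains remarks and questions. The Appendix \S5 constructs the valuation used in \S2.

\section{Proof of Theorem \ref{main}}

Throughout this section $g$ is a K\"ahler metric with K\"ahler form $\omega\in\pi c_1(M;J)$. We put
\[
d\nu=\frac{dv}{\V},\quad d\mu=e^{-u}d\nu,\quad
\gamma(g)=1-\frac1{\lambda(g)},\quad\varepsilon(g)=\frac12\int|1-e^{-u}|\,d\nu.
\]
Both $\mu$ and $\nu$ are probability measures, so
\begin{equation}\label{TV}
\Big|\int f\,d\mu-\int f\,d\nu\Big|\leq K\varepsilon(g)\qquad\text{whenever }0\leq f\leq K.
\end{equation}

\subsection{Preliminaries}\label{prelim}

In holomorphic coordinates, write $\mu$ as $e^{-\phi}$ times Lebesgue measure. Then $g_{i\bar j}=\phi_{i\bar j}$, and $e^{-\phi}$ is a Hermitian metric on $-K_M$. For a $(1,0)$ vector field $Y$ put $\dv Y=\partial_iY^i-Y^i\phi_i$, so that
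\begin{equation}\label{parts}
\int\big(Y(f)+f\dv Y\big)d\mu=0.
\end{equation}
With $\nabla f=g^{i\bar j}f_{\bar j}\partial_i$ we have $Lf=-\dv\nabla f$ and $\int\bar fLf\,d\mu=\int|\db f|^2d\mu$.

Let $h^0$ be the space of holomorphic vector fields. For $\xi\in h^0$ put $\theta_\xi=-\dv\xi$. Then $\nabla\theta_\xi=\xi$, $L\theta_\xi=\theta_\xi$ and $\int\theta_\xi d\mu=0$. The Futaki invariant of $\xi$ is $\int\xi(u)d\nu=\int\theta_\xi d\nu$. The space
\[
\cH=\C\oplus\{\theta_\xi:\xi\in h^0\}
\]
is the sum of the eigenspaces of $L$ for the eigenvalues $0$ and $1$. If $\phi$ is replaced by $\phi+\psi$, then $\theta_\xi$ is replaced by $\theta_\xi+\xi(\psi)$.

Let $R_k=H^0(M,-kK_M)$ and $N_k=\dim R_k$. The space $h^0$ acts on $R_k$ by the Lie derivative $\cL_\xi$. If $0\neq s\in R_l$ and $\cL_\xi s=as$, then away from the zeros of $s$,
\begin{equation}\label{eigensection}
\xi\Big(\frac1l\log|s|^2\Big)=\frac al-\theta_\xi.
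\end{equation}

We use the following known results.

\smallskip
(a) A Fano manifold has a K\"ahler-Einstein metric if and only if it is K-polystable \cite{CDS,Ti2,Ti1,Berm}. In that case the K\"ahler-Ricci flow from any metric in $\pi c_1$ converges exponentially fast to a K\"ahler-Einstein metric \cite[Corollary 1]{CoSz}.

\smallskip
(b) A \emph{subgeodesic} is a family $w_t$ such that $(x,z)\mapsto w_{\re z}(x)$ is locally bounded and $\omega$-plurisubharmonic ($\omega$-psh). Along a subgeodesic, the function
\begin{equation}\label{F}
F(t)=-\log\int e^{-w_t}d\mu
\end{equation}
is convex \cite{Bern}.

\smallskip
(c) A \emph{divisorial valuation} $v$ is a positive multiple of $\ord_E$, where $E$ is a prime divisor on a smooth birational model of $M$. Let $A(v)$ be its log discrepancy. A basis $s_j$ of $R_k$ is \emph{compatible} with $v$ if each subspace $\{s:v(s)\geq c\}$ is spanned by some of the $s_j$. Using such bases, put
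\[
S(v)=\lim_{k\to\infty}\frac1{kN_k}\sum_jv(s_j),\qquad T(v)=\sup_{k,\;0\neq s\in R_k}\frac{v(s)}k.
\]
By \cite{BJ,Fuj2},
\begin{equation}\label{ST}
\frac1{n+1}T(v)\leq S(v)\leq\frac n{n+1}T(v).
\end{equation}
The stability threshold is $\delta(M)=\inf_vA(v)/S(v)$, and $M$ is K-semistable if and only if $\delta(M)\geq1$ \cite{Fuj1,Li1,FO,BJ}.

\smallskip
(d) A nontrivial special test configuration with central fibre $W$ is determined by the divisorial valuation $v$ obtained by restricting $\ord_W$ to $\C(M)$. Its Futaki invariant is a positive multiple of $A(v)-S(v)$. For sufficiently divisible $k$, the space $H^0(W,-kK_W)$ is the graded space associated with the filtration of $R_k$ by $v$. The weights of the $\C^*$-action on it are the values of $v$, up to an overall sign and a shift proportional to $k$. See \cite{BHJ,Fuj1,Li1}.

\subsection{A uniform estimate of the eigenvalue}

\begin{proof}[Proof of Theorem \ref{harnack}]
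For any smooth $(1,0)$ field $Y$,
\[
\partial_i\big(Y^i\overline{Y^j}e^{-\phi}\big)=\big(\overline{Y^j}\dv Y+Y^i\partial_i\overline{Y^j}\big)e^{-\phi}.
\]
Differentiating again and using $\phi_{i\bar j}=g_{i\bar j}$, we find
\[
e^\phi\partial_{\bar j}\partial_i\big(Y^i\overline{Y^j}e^{-\phi}\big)
=|\dv Y|^2+2\re\bar Y(\dv Y)+|Y|^2+\partial_{\bar j}Y^i\,\overline{\partial_{\bar i}Y^j}.
\]
Take $Y=\nabla f$, where $Lf=\lambda f$ and $\int|f|^2d\mu=1$. Then $\dv Y=-\lambda f$. The last term is $|\bar\nabla\bar\nabla f|^2$, because $\bar\nabla\bar\nabla f$ is symmetric. Hence, for every smooth function $\psi$,
\begin{equation}\label{bochner}
\int\psi_{i\bar j}Y^i\overline{Y^j}d\mu=\int\psi\Big(\lambda^2|f|^2-(2\lambda-1)|\db f|^2+|\bar\nabla\bar\nabla f|^2\Big)d\mu.
\end{equation}
The choice $\psi=1$ gives Futaki's identity
\begin{equation}\label{futaki}
\int|\bar\nabla\bar\nabla f|^2d\mu=\lambda(\lambda-1).
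\end{equation}

Now let $g_t=g+t\partial\db\psi$ and $\lambda(t)=\lambda(g_t)$ for $0\leq t\leq1$. The dimension of $\cH_t$ is constant, so $\lambda(t)$ is Lipschitz by the min-max principle. Let $t_0$ be a point of differentiability, and let $f$ be a normalized eigenfunction for $\lambda=\lambda(t_0)$. The projection $f_t$ of $f$ to $\cH_t^\perp$ depends smoothly on $t$. Its Rayleigh quotient for $g_t$ is at least $\lambda(t)$, with equality at $t_0$, so the two have the same derivative there. Since $f$ is a critical point of the Rayleigh quotient of $g_{t_0}$, we may keep $f$ fixed when computing this derivative. With all quantities taken at $t_0$, (\ref{bochner}) gives
\begin{align*}
\lambda'&=-\int\psi_{i\bar j}Y^i\overline{Y^j}d\mu-\int\psi|\db f|^2d\mu+\lambda\int\psi|f|^2d\mu\\
&=\int\psi\cdot2(\lambda-1)|\db f|^2d\mu-\int\psi\Big(\lambda(\lambda-1)|f|^2+|\bar\nabla\bar\nabla f|^2\Big)d\mu.
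\end{align*}
In the last line $\psi$ is integrated against two positive measures. By (\ref{futaki}), each has mass $2\lambda(\lambda-1)$. Therefore
\[
\Big|\frac d{dt}\log\Big(1-\frac1\lambda\Big)\Big|=\frac{|\lambda'|}{\lambda(\lambda-1)}\leq2\osc(\psi)
\]
for almost every $t$. Integration over $[0,1]$ proves the theorem.
\end{proof}

\subsection{Three lemmas on subgeodesics}

The first lemma is the quantitative form of (b).

\begin{lemma}\label{convex}
Let $w_t$, $t\geq0$, be a smooth subgeodesic with $w_0=0$, such that each $g_t=g+\partial\db w_t$ is K\"ahler. Suppose that $0\leq\dot w_t\leq T$ for a constant $T>0$. Then the function {\rm(\ref{F})} satisfies
\[
\gamma(g)\,\dist_{L^2(\mu)}(\dot w_0,\cH)^2\leq8T\big(F'(\infty)-F'(0)\big).
\]
\end{lemma}

\begin{proof}
Norms are taken with respect to $g_t$. The subgeodesic condition says that $\chi=\ddot w-|\db\dot w|^2\geq0$. We have $F'=\int\dot w\,d\mu_t\geq0$ and $\partial_t\mu_t=-(\dot w-F')\mu_t$, so
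\[
F''=\int\big(\chi+|\db\dot w|^2-(\dot w-F')^2\big)d\mu_t.
\]
Expanding in eigenfunctions of $L_t$, we get
\begin{align}
F''&\geq(\lambda(g_t)-1)\dist_{L^2(\mu_t)}(\dot w,\cH_t)^2,\label{c1}\\
F''&\geq\int\big(\chi+|\db r|^2-|r|^2\big)d\mu_t\qquad\text{for all }r\in\dot w+\cH_t.\label{c2}
\end{align}

As in proofs of the Ohsawa-Takegoshi theorem, we introduce an auxiliary weight. Put $b=(2T-\dot w)^{-1}$, so that $\frac1{2T}\leq b\leq\frac1T$, and define
\[
N(t)=\min_{z\in\C,\ \xi\in h^0}\int|r|^2b\,d\mu_t,\qquad r=\dot w-z-\theta_\xi-\xi(w_t).
\]
Here $\theta_\xi$ refers to $g$, so $r$ ranges over $\dot w+\cH_t$. This is a nondegenerate quadratic minimization in finite dimensions. Thus $N$ is smooth, and $N'$ may be computed with the minimizing pair $(z,\xi)$ held fixed. We have
\[
\dot r=\ddot w-\xi(\dot w)=\chi+g^{i\bar j}\dot w_ir_{\bar j},\qquad \dot b=b^2\big(\chi+|\db\dot w|^2\big).
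\]
It follows that
\[
\partial_t(|r|^2b)=\chi|1+br|^2+|\db r+br\,\db\dot w|^2-\chi-|\db r|^2\geq-\chi-|\db r|^2.
\]
By (\ref{c2}) and the identity $1+b(\dot w-F')=b(2T-F')$,
\[
N'\geq-F''-\int|r|^2\big(1+b(\dot w-F')\big)d\mu_t\geq-F''-2TN.
\]
By (\ref{c1}), $TN\leq F''/(\lambda(g_t)-1)$. Since $\osc(w_t)\leq Tt$, Theorem \ref{harnack} now gives
\[
\big(e^{-2Tt}N\big)'\geq-e^{-2Tt}\Big(1+\frac4{\lambda(g_t)-1}\Big)F''\geq-\frac{4e^{-2Tt}}{\gamma(g_t)}F''\geq-\frac4{\gamma(g)}F''.
\]
The function $N$ is bounded by $T$. Integrating over $[0,\infty)$, we obtain $\gamma(g)N(0)\leq4(F'(\infty)-F'(0))$. Finally, $2TN(0)\geq\dist_{L^2(\mu)}(\dot w_0,\cH)^2$.
\end{proof}

The second lemma is a standard bound for the slope; compare \cite{Berm}.

\begin{lemma}\label{slope}
Let $v=\ord_E$, and let $s_j\in R_{k_j}$ be finitely many nonzero sections. If a continuous subgeodesic $w_t$, $t\geq0$, satisfies
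\[
w_t\leq C+\max_j\frac1{k_j}\big(\log|s_j|^2+t\,v(s_j)\big),
\]
then the right derivative of $F$ is everywhere at most $A(v)$.
\end{lemma}

\begin{proof}
Choose coordinates near a general point of $E$ in which $E=\{y_1=0\}$. The pullback of $\mu$ is comparable to $|y_1|^{2(A(v)-1)}$ times Lebesgue measure, and $|s_j|^2\leq C|y_1|^{2v(s_j)}$. So $w_t$ is bounded above on $\{|y_1|^2\leq e^{-t}\}$, uniformly in $t$. This set has measure at least $C^{-1}e^{-A(v)t}$. Hence $F(t)\leq A(v)t+C$, and the claim follows from the convexity of $F$.
\end{proof}

The third lemma says that the logarithm of the norm of a section cannot be spread out too thinly.

\begin{lemma}\label{density}
Suppose that $\varepsilon(g)\leq\frac1{100}$. Let $p=\frac1l\log|s|^2$ with $0\neq s\in R_l$. Then there is $c\in\R$ such that $\mu(p=c)=0$ and
\[
\int_{\{p>c\}}e^{c-p}d\mu\geq\frac1{50(n+1)}.
\]
\end{lemma}

\begin{proof}
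We use basic pluripotential theory, for which see \cite{GZ}. Let $\MA$ be the Monge-Amp\`ere operator, normalized by $\MA(0)=\nu$. Let $\mathcal E$ be its primitive with $\mathcal E(0)=0$. For bounded $\omega$-psh $\psi$ we have $\int\psi\MA(\psi)\leq\mathcal E(\psi)\leq\int\psi\,d\nu$.

Suppose that $0\leq\psi\leq K$, and let $\psi_t$, $0\leq t\leq1$, be the weak geodesic from $0$ to $\psi$. It is convex in $t$ and satisfies $0\leq\psi_t\leq tK$, so $0\leq\dot\psi_0\leq K$. Since $\mathcal E(\psi_t)=t\mathcal E(\psi)$, we have $\mathcal E(\psi)\leq\int\dot\psi_0\,d\nu$. By (b) and (\ref{TV}),
\begin{equation}\label{MT}
-\log\int e^{-\psi}d\mu\geq\int\dot\psi_0\,d\mu\geq\mathcal E(\psi)-K\varepsilon(g).
\end{equation}

Add a constant to $p$ so that $\mu(p\geq0)\geq\frac12$ and $\mu(p\leq0)\geq\frac12$. The function
\[
q=\max\Big(\frac p{n+1}+9,\,0\Big)
\]
is continuous and $\frac{\omega}{n+1}$-psh. Hence $\MA(q)\geq(\frac n{n+1})^n\nu\geq e^{-1}\nu$. Let $\psi$ be the largest $\omega$-psh function below $\min(q,9)$. Then $0\leq\psi\leq9$, and $\psi=0$ where $p\leq-9(n+1)$. The measure $\MA(\psi)$ is carried by the contact set $\{\psi=\min(q,9)\}$. Since $\psi\leq q$, we also have $\MA(\psi)\leq\MA(q)$ on $\{\psi=q\}$. Therefore
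\[
\MA(\psi)(\psi<9)\leq\MA(q)(p<0)\leq1-e^{-1}\nu(p\geq0)\leq1-0.49e^{-1}.
\]
This gives $\mathcal E(\psi)\geq9\cdot0.49e^{-1}>1.6$. By (\ref{MT}) with $K=9$,
\[
\mu\big(p\leq-9(n+1)\big)\leq\int e^{-\psi}d\mu\leq e^{-3/2}.
\]
By Fubini's theorem,
\begin{align*}
\int_{-10(n+1)}^0\int_{\{p>c\}}e^{c-p}d\mu\,dc
&\geq\big(1-e^{-(n+1)}\big)\,\mu\big(-9(n+1)<p\leq0\big)\\
&\geq(1-e^{-2})\big(\tfrac12-e^{-3/2}\big)>\tfrac15.
\end{align*}
So the required inequality holds for a set of $c$ of positive measure. All but countably many $c$ satisfy $\mu(p=c)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For a divisorial valuation $v$ and $\xi\in h^0$, define
\[
\Theta(v,\xi)=\sup\Big\{\frac{v(s)-\re a}l-A(v):\ l\geq1,\ 0\neq s\in R_l,\ \cL_\xi s=as\Big\}.
\]
This measures how far $v$ is from being induced by $\xi$. The main step is to show that, when $\varepsilon/\gamma$ is small, every destabilizing valuation is close to a vector field in this sense.

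\begin{claim}\label{key}
Let $v=\ord_E$, with invariants $A,S,T$. Write $\varepsilon=\varepsilon(g)$ and $\gamma=\gamma(g)$. Then
\begin{equation}\label{mw}
A\geq S-T\varepsilon.
\end{equation}
If moreover $A\leq S$ and $\varepsilon<\frac1{100}$, then
\begin{equation}\label{keyineq}
\inf_{\xi\in h^0}\Theta(v,\xi)\leq50(n+1)\,T\Big(\varepsilon+\sqrt{2\varepsilon/\gamma}\Big).
\end{equation}
\end{claim}

The first inequality is a moment-weight inequality of a familiar kind; see \cite{Berm}. The second is where the eigenvalue enters.

\begin{proof}
For large $k$, choose a basis $s_j$ of $R_k$ which is compatible with $v$ and orthonormal for $\int|s|^2d\nu$. The function $B_k=N_k^{-1}\sum|s_j|^2$ tends to $1$ in $C^\infty$ \cite{Ze}. So the metrics $g_k=g+\frac1k\partial\db\log B_k$ converge smoothly to $g$. In particular $\gamma(g_k)\to\gamma$ and $\varepsilon(g_k)\to\varepsilon$. The family
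\[
w_t=\frac1k\log\frac{\sum_je^{tv(s_j)}|s_j|^2}{\sum_j|s_j|^2}
\]
is a smooth subgeodesic of Fubini-Study metrics based at $g_k$, with $0\leq\dot w_t\leq T$. Put $f=\dot w_0$ and $d_k=A-\int f\,d\mu_{g_k}$. By Lemma \ref{slope},
\[
0\leq F'(\infty)-F'(0)\leq d_k.
\]
Also $\int fB_k\,d\nu=\frac1{kN_k}\sum v(s_j)\to S$. Thus (\ref{TV}) gives
\begin{equation}\label{dk}
0\leq\limsup_{k\to\infty}d_k\leq A-S+T\varepsilon,
\end{equation}
which proves (\ref{mw}).

For the second assertion, fix $k$ so large that $\varepsilon(g_k)\leq\frac1{100}$. From now on $\mu$, $\theta_\xi$ and norms of sections refer to $g_k$. By Lemma \ref{convex} there is $\xi\in h^0$ such that
\begin{equation}\label{decomp}
f=A-d_k+\theta_\xi+r,\qquad\int r\,d\mu=0,\qquad\int|r|^2d\mu\leq\frac{8Td_k}{\gamma(g_k)}.
\end{equation}

Let $0\neq s\in R_l$ satisfy $\cL_\xi s=as$. Put $p=\frac1l\log|s|^2$ and $\tau=v(s)/l$. Choose $c$ by Lemma \ref{density}, and let $I=\int_{\{p>c\}}e^{c-p}d\mu$. Lemma \ref{slope} applies to the subgeodesic $\max(w_t,\,p-c+\tau t)$. At $t=0$ it says that
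\begin{equation}\label{test1}
\int_{\{p<c\}}(f-A)\,d\mu+(\tau-A)I\leq0.
\end{equation}
Next apply (\ref{parts}) to $\xi$ and the Lipschitz function $e^{-\max(p-c,0)}$. By (\ref{eigensection}), the terms involving $\theta_\xi$ on $\{p>c\}$ cancel, and we are left with
\begin{equation}\label{test2}
\int_{\{p<c\}}\theta_\xi\,d\mu+\frac alI=0.
\end{equation}
Subtract the real part of (\ref{test2}) from (\ref{test1}), and use (\ref{decomp}):
\begin{align*}
\Big(\tau-A-\frac{\re a}l\Big)I&\leq\int_{\{p<c\}}(d_k-\re r)\,d\mu\\
&\leq d_k+\frac12\int|r|\,d\mu\leq d_k+\sqrt{2Td_k/\gamma(g_k)}.
\end{align*}
Since $I\geq\frac1{50(n+1)}$ for each such $s$,
\[
\Theta(v,\xi)\leq50(n+1)\Big(d_k+\sqrt{2Td_k/\gamma(g_k)}\Big).
\]
Letting $k\to\infty$ and using (\ref{dk}) with $A\leq S$, we obtain (\ref{keyineq}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\varepsilon=\varepsilon(g_0)$ and $\gamma=\gamma(g_0)<1$. By (a), it is enough to show that $M$ has a K\"ahler-Einstein metric.

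Assume first that the Futaki invariant vanishes and that
\[
2\varepsilon\leq\frac\gamma{3000(n+1)^6}.
\]
Suppose there is no K\"ahler-Einstein metric. Theorem \ref{valuation} in the Appendix gives $v=\ord_E$ with $A(v)\leq S(v)$ and $\Theta(v,\xi)\geq T(v)/(n+1)^2$ for all $\xi\in h^0$. By (\ref{keyineq}),
\[
\frac1{50}\leq(n+1)^3\Big(\varepsilon+\sqrt{2\varepsilon/\gamma}\Big)\leq\frac1{48000}+\frac1{\sqrt{3000}}<0.019.
\]
This contradiction proves the second assertion of the theorem.

Fano manifolds of dimension $n$ form a bounded family \cite{KMM}, and $\min(\delta(M),1)$ is a constructible function in families \cite[Theorem 1.1]{BLX}. It therefore takes finitely many values. Choose $\eta_n>0$ such that $\delta(M)\geq1-\eta_n$ implies $\delta(M)\geq1$, and put
\[
c_n=\min\Big(\frac{2\eta_n}{n+1},\ \frac1{3000(n+1)^6}\Big).
\]
By (\ref{mw}) and (\ref{ST}), $\delta(M)\geq1-(n+1)\varepsilon$. So (\ref{new}) implies that $M$ is K-semistable. Its Futaki invariant then vanishes, and the previous case applies.
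\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $B=\int e^{-u/2}d\nu=\int e^{u/2}d\mu$. The positive eigenvalues of $L$ are at least $1$. Applying this to the function $e^{u/2}$ gives $1-B^2\leq\frac14\int|\nabla u|^2d\nu$. By the Cauchy-Schwarz inequality,
\begin{align*}
\Big(\int|1-e^{-u}|\,d\nu\Big)^2&\leq\int(1-e^{-u/2})^2d\nu\int(1+e^{-u/2})^2d\nu\\
&=4(1-B^2)\leq\int|\nabla u|^2d\nu.
\end{align*}
Since $\triangle u=n-R$, the last integral is at most $\lambda_1^{-1}\int(R-n)^2d\nu$. So either hypothesis implies (\ref{new}).
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Write $n=2m-1$ or $n=2m$, with $m\geq2$. For $t\in\C$ let
\[
M_t=\Big\{\sum_{i=0}^mx_i^2y_i+t\,x_0x_1y_2=0\Big\}\subset\PP^m\times\PP^m.
\]
The derivatives of the equation in the $y_i$ have no common zero. So $M_t$ is a Fano manifold of dimension $2m-1$, with $-K_{M_t}=\mathcal O(m-1,m)$.

The torus $\TT=(\C^*)^{m+1}/\C^*$ acts on $M_0$ by $(x_i,y_i)\mapsto(a_ix_i,a_i^{-2}y_i)$. Let $K\subset\TT$ be the compact torus. Let $\ft=\{\xi\in\R^{m+1}:\sum\xi_i=0\}$, regarded as the space of vector fields $\sum\xi_i(x_i\partial_{x_i}-2y_i\partial_{y_i})$. The monomial $x_0x_1y_2$ has weight
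\[
\alpha(\xi)=\xi_0+\xi_1-2\xi_2.
\]
Thus $\TT$ acts on the total space $\mathcal X$ of the family, with weight $-\alpha$ on $t$.

By the Euler sequence, all sections of $T(\PP^m\times\PP^m)|_{M_0}$ come from linear vector fields. The off-diagonal ones send the equation of $M_0$ to multiples of the distinct monomials $x_ix_jy_i$ and $x_i^2y_j$, $i\neq j$. None of these is $x_0x_1y_2$. The normal bundle sequence therefore shows that $h^0(M_0)=\ft\otimes\C$. It also shows that the Kodaira-Spencer class $[\beta]\in H^1(M_0,TM_0)$ of the family is nonzero, and that $\xi\cdot[\beta]=\pm\alpha(\xi)[\beta]$.

The following lemma is due to S\"u\ss{} \cite{Su} for $m=2$; see Cable \cite{Cab} for $m=3$.

\begin{lemma}\label{KE}
$M_0$ has a K\"ahler-Einstein metric.
\end{lemma}

\begin{proof}
By Datar and Sz\'ekelyhidi \cite{DaSz}, it suffices to check K-polystability on $\TT$-equivariant special test configurations. By (d), we must show that $A(v)\geq S(v)$ for each $\TT$-invariant divisorial valuation $v$, with equality only if $v$ comes from a one-parameter subgroup of $\TT$.

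Put $z_i=x_i^2y_i$. Let $P=\{\sum z_i=0\}\cong\PP^{m-1}$ and $H_i=\{z_i=0\}\subset P$. Then $M_0$ is equivariantly birational to $\TT\times P$. The restriction $\bar v$ of $v$ to $\C(P)$ is trivial or divisorial. The valuation $v$ is monomial in the coordinates of $\TT$ and a local equation of the divisor of $\bar v$. If $\bar v$ is trivial, then $v$ comes from a one-parameter subgroup. Put $e=\min_iv(z_i)$, so that $v(z_i)=e+\bar v(H_i)$.

Let $\Omega$ be a rational volume form on $P$ with divisor $H_0-\sum H_i$. By the residue formula, its product with the invariant volume form of $\TT$ has divisor $(z_0)-\sum(x_i)-\sum(y_i)$ on $M_0$. Since $v$ is monomial, the logarithmic order of this product along $v$ equals that of $\Omega$ along $\bar v$. That is,
\begin{equation}\label{Aformula}
A(v)=\sum v(x_i)+\sum v(y_i)-e+A_P(\bar v)-\sum\bar v(H_i).
\end{equation}

Each weight space of $R_k$ has the form $x^Iy^J\cdot H^0(P,\mathcal O(\ell))$, for a unique monomial $x^Iy^J$ not divisible by any $z_i$. Average $I_i/k$, $J_i/k$ and $\ell/k$ over the weight spaces, in proportion to their dimensions. Along a subsequence these averages tend to numbers $p,q,\bar\ell\geq0$, which do not depend on $i$ by symmetry. Counting degrees,
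\[
(m+1)p+2\bar\ell=m-1,\qquad(m+1)q+\bar\ell=m.
\]
In particular $q\geq\frac12$, $1-p=2(1-q)$ and $(m+1)(1-q)=1+\bar\ell$. Let $S_P(\bar v)$ be the invariant in (c) formed with the line bundle $\mathcal O(1)$ on $P$. Computing in each weight space, we find
\[
S(v)=p\sum v(x_i)+q\sum v(y_i)+\bar\ell\big(e+S_P(\bar v)\big).
\]
Subtracting this from (\ref{Aformula}) gives
\[
A(v)-S(v)=A_P(\bar v)-q\sum\bar v(H_i)-\bar\ell S_P(\bar v).
\]
The divisor $\sum H_i$ has simple normal crossings, so $\sum\bar v(H_i)\leq A_P(\bar v)$. Projective space is K-semistable, so $mS_P(\bar v)\leq A_P(\bar v)$. Hence $A(v)-S(v)\geq\frac qmA_P(\bar v)$, which is positive unless $\bar v$ is trivial.
\end{proof}

Fix a $K$-invariant K\"ahler-Einstein metric on $M_0$. The functions $\theta_\xi$, $\xi\in\ft$, are real and $K$-invariant, and they span $\ker(\triangle+1)$. Give $\ft$ the norm $\|\theta_\xi\|_{L^2(\nu)}$, and let $|\alpha|$ be the dual norm of $\alpha$.

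\begin{lemma}\label{bump}
We have $|\alpha|^2\geq\frac12$. Moreover, there is a smooth real $K$-invariant function $b$ on $M_0$ with
\[
\int b\,d\nu=0,\qquad\int b\,\theta_\xi\,d\nu=\alpha(\xi)\quad(\xi\in\ft),\qquad\int|b|\,d\nu<\frac4n.
\]
\end{lemma}

\begin{proof}
The distribution of $\theta_\xi$ is the Duistermaat-Heckman measure, that is, the limit distribution of the weights of $\xi$ on $R_k$ divided by $k$. The monomials not divisible by $x_1^2y_1$ form a basis of $R_k$. Let $(X,Y)$ be their exponents divided by $k$. The limit distribution of $(X,Y)$ is a convex combination of uniform measures on two products of simplices. Each simplex has $N\in\{m,m+1\}$ vertices and coordinate sum $d\leq m$. On it, the difference of two coordinates has mean square $2d^2/(N(N+1))\leq2$.

Take $\xi_0=1$, $\xi_2=-1$ and all other $\xi_i=0$. The weight is $X_0-X_2-2(Y_0-Y_2)$, so $\|\theta_\xi\|_{L^2}\leq3\sqrt2$. Since $\alpha(\xi)=3$, we get $|\alpha|^2\geq\frac12$.

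For $i\neq j$, let $P_{ij}\in M_0$ be the fixed point at which only $x_i$ and $y_j$ are nonzero. Applying (\ref{eigensection}) to the sections $x_i^{m-1}y_j^m$, we get
\[
\theta_\xi(P_{ij})-\theta_\xi(P_{ji})=(3m-1)(\xi_i-\xi_j).
\]
Consider the signed measure $\frac1{3m-1}(\delta_{P_{02}}-\delta_{P_{20}}+\delta_{P_{12}}-\delta_{P_{21}})$. It has the required moments, and its total variation is $\frac4{3m-1}<\frac4n$. Replace each point mass by a smooth $K$-invariant probability density concentrated near that point. The small error in the moments can then be corrected by adding a small $\theta_\xi$.
\end{proof}

\begin{lemma}\label{family}
For small $t$ there are K\"ahler metrics $g_t$ in $\pi c_1(M_t)$, depending smoothly on $t$, and there is $\kappa>0$, such that
\begin{equation}\label{expansion}
u_t=\kappa|t|^2b+O(|t|^3)\quad\text{in }C^\infty.
\end{equation}
For small $t\neq0$ we have $h^0(M_t)=\ker\alpha\otimes\C$, the Futaki invariant of $M_t$ vanishes, and
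\[
\lambda(g_t)=1+\big(\kappa|\alpha|^2+o(1)\big)|t|^2.
\]
\end{lemma}

\begin{proof}
Near $M_0$, identify $\mathcal X$ smoothly and $K$-equivariantly with the product of $M_0$ and a disc. Extend the Hermitian metric on $-K_{M_0}$ to a $K$-invariant metric $e^{-\phi}$ on the relative anticanonical bundle. This gives K\"ahler metrics $g_t$. Their Ricci potentials form a smooth $K$-invariant function $U$ which vanishes on $M_0$.

Let $\psi$ be homogeneous of degree $j\geq1$ in $(t,\bar t)$, with coefficients of mean zero on $M_0$. Adding $\psi$ to $\phi$ changes $U$ by $(\triangle+1)\psi+O(|t|^{j+1})$. The coefficients of $t$ and $t^2$ in the Taylor expansion of $U$ transform under nontrivial characters of $K$. They are therefore orthogonal to $\cH$, and they can be removed in turn by invariant corrections. This leaves $U=|t|^2U_2+O(|t|^3)$, with $U_2$ invariant. The normalization (\ref{RP}) gives $\int U_2\,d\nu=0$.

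A field $\xi\in\ker\alpha$ is tangent to every $M_t$. Its Futaki invariant is determined by its weights on $H^0(M_t,-kK_{M_t})$, which do not depend on $t$. So it vanishes by Lemma \ref{KE}. This says that $\int\theta_\xi(1-e^{-u_t})d\nu=0$ on $M_t$, and hence $\int\theta_\xi U_2\,d\nu=0$ on $M_0$. Thus $U_2-\kappa b$ is orthogonal to $\cH$ for some $\kappa\in\R$. One more correction of $\phi$ gives (\ref{expansion}).

On $M_0$ the eigenvalue $1$ has multiplicity $m$. So $L_t$ has exactly $m$ eigenvalues near $1$, and $\ker\alpha$ accounts for $m-1$ of them. Let $\lambda_t\geq1$ be the remaining one. Let $f_t$ be a normalized eigenfunction for it, orthogonal to the potentials of $\ker\alpha$. Let $\eta\in\ft$ be the unit vector with $\alpha(\eta)=|\alpha|$. By elliptic estimates, $f_t\to\theta_\eta$ smoothly as $t\to0$, after multiplying $f_t$ by a constant of modulus one.

In holomorphic coordinates $(z,t)$ on $\mathcal X$, the field induced by $\eta$ has the form $\Xi=\Xi^i\partial_i-|\alpha|t\partial_t$. After adding a function of $t$ to $\phi$, we may assume that $U=\log\det(\phi_{i\bar j})+\phi$ up to a constant. The function $h=\Xi(\phi)-\partial_i\Xi^i$ is globally defined, and it equals $\theta_\eta$ on $M_0$. Differentiation along the fibres gives
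\[
(\triangle+1)h=\Xi(U),\qquad\nabla h-\Xi=|\alpha|\,t\big(\partial_t-g^{i\bar j}\phi_{t\bar j}\partial_i\big).
\]
Consequently
\[
(L_t-1)h=(\nabla h-\Xi)(U)=\kappa|\alpha||t|^2b+O(|t|^3).
\]
Pairing with $f_t$ and using $\int b\,\theta_\eta\,d\nu=|\alpha|$, we obtain $\lambda_t-1=(\kappa|\alpha|^2+o(1))|t|^2$. In particular $\kappa\geq0$.

Suppose that $\kappa=0$. By (\ref{futaki}), the fields $Y_t=\nabla f_t$ satisfy $\|\db_tY_t\|_{L^2}=o(|t|)$, and $Y_t\to\eta$ smoothly. For real $t$, let $\Phi_t=t\beta+O(t^2)$ be the Beltrami differential of $M_t$. Under the usual identification of the tangent bundles, $\db_tY=\db Y-[\Phi_t,Y]$. So $t^{-1}\db Y_t\to[\beta,\eta]$ in $L^2$. The harmonic part of $[\beta,\eta]$ must then vanish. But this form represents $\pm|\alpha|[\beta]\neq0$, a contradiction.

Hence $\kappa>0$, and $\lambda_t>1$ for small $t\neq0$. It follows that $h^0(M_t)=\ker\alpha\otimes\C$ and $\lambda(g_t)=\lambda_t$.
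\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The action of $\TT$ identifies every $M_t$, $t\neq0$, with $M_1$. A suitable one-parameter subgroup gives a special test configuration of $M_1$ with central fibre $M_0$. Its Futaki invariant is zero by Lemma \ref{KE}. It is not a product, because $\dim h^0(M_1)<\dim h^0(M_0)$. By (a), $M_1$ has no K\"ahler-Einstein metric.

Regard the $g_t$ as metrics on $M_1$. Their curvature and diameter are uniformly bounded, since the family is smooth at $t=0$. By Lemmas \ref{bump} and \ref{family}, $\|\nabla u_t\|_{C^0}\leq C(\lambda(g_t)-1)$ and
\[
\lim_{t\to0}\frac{2\varepsilon(g_t)}{\gamma(g_t)}=\frac1{|\alpha|^2}\int|b|\,d\nu<\frac8n.
\]
This proves the theorem for $n=2m-1$.

For $n=2m$, take the product with the round $\PP^1$. This does not change the Ricci potential or, for small $t$, the value of $\lambda$. The Futaki invariant still vanishes. The degeneration to $M_0\times\PP^1$ again excludes a K\"ahler-Einstein metric.
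\end{proof}

\section{Further remarks and questions}

\begin{remark}
Condition (\ref{new}) asks only that the positive part of $u_0$ be small in measure. Indeed, the normalization (\ref{RP}) gives
\[
\int|1-e^{-u}|\,d\nu=2\int(1-e^{-u})_+\,d\nu\leq2\int\min(u_+,1)\,d\nu.
\]
\end{remark}

\begin{remark}
If $h^0=0$, then $(n+1)^6$ in Theorem \ref{main} may be replaced by $(n+1)^4$. In this case only $\xi=0$ occurs, and (\ref{ST}) gives $\Theta(v,0)=T(v)-A(v)\geq T(v)/(n+1)$ whenever $A(v)\leq S(v)$.
\end{remark}

\begin{remark}
Without the hypothesis on the Futaki invariant, our constant $c_n$ is not explicit, because $\eta_n$ is not. Also, unlike the proof in \cite{Zh2}, ours does not follow the flow. It gives no lower bound for the exponential rate in terms of $\lambda(g_0)$.
\end{remark}

Theorems \ref{main} and \ref{sharp} determine the dependence on the eigenvalue. They do not determine the exact dependence on the dimension.

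\begin{question}
Among Fano manifolds with vanishing Futaki invariant, what is the order in $n$ of the best constant in {\rm(\ref{new})}?
\end{question}

\begin{question}
Can the factor $\lambda_1$ be removed from the second condition in Corollary \ref{cor}?
\end{question}

\section{Appendix. A destabilizing valuation far from all vector fields}

\begin{theorem}\label{valuation}
Let $M$ be a Fano manifold of dimension $n$ with vanishing Futaki invariant and with no K\"ahler-Einstein metric. Then there is $v=\ord_E$ such that $A(v)\leq S(v)$ and
\[
\Theta(v,\xi)\geq\frac{T(v)}{(n+1)^2}\qquad\text{for all }\xi\in h^0.
\]
\end{theorem}

In the K-semistable case we use Kempf's optimal one-parameter subgroup in a slice of the moduli stack. This is the construction behind the balancing filtration of Ib\'a\~nez N\'u\~nez \cite{Ib}, which Lam \cite{Lam} has related to the asymptotics of the K\"ahler-Ricci flow.

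\begin{proof}
The statement is unchanged when $v$ and $\xi$ are rescaled together, so any divisorial valuation with these properties will do. Let $G$ be the identity component of $\Aut(M)$, and let $\TT\subset G$ be a maximal torus. Let $\ft$ be the real span of its cocharacters, and let $R_k=\bigoplus_\alpha R_{k,\alpha}$ be the weight decomposition. Since the Futaki invariant vanishes,
\begin{equation}\label{bary}
\lim_{k\to\infty}\frac1{kN_k}\sum_\alpha(\dim R_{k,\alpha})\,\alpha=0.
\end{equation}
For a $G$-invariant divisorial valuation $v$ and $\zeta\in\ft$, put
\[
\mathcal J(\zeta)=\sup\Big\{\frac{v(s)+\alpha(\zeta)}k:\ 0\neq s\in R_{k,\alpha}\Big\}-S(v).
\]
This is a Lipschitz function of $\zeta$. We shall find a $G$-invariant $v$ such that
\begin{equation}\label{goal}
A(v)\leq S(v),\qquad\mathcal J(\zeta)\geq\frac{T(v)}{(n+1)^2}\quad\text{for all rational }\zeta\in\ft.
\end{equation}

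We first check that this is enough. Let $\xi\in h^0$. Since $v$ is $G$-invariant, we may conjugate $\xi$ so that its semisimple part lies in the Lie algebra of $\TT$. This part acts on $R_{k,\alpha}$ by a scalar $a_\alpha$, and $\re a_\alpha=-\alpha(\zeta)$ for some $\zeta\in\ft$. Given $0\neq s\in R_{k,\alpha}$, let $s'$ be the last nonzero term of the sequence $(\cL_\xi-a_\alpha)^js$, $j\geq0$. Then $\cL_\xi s'=a_\alpha s'$. Also $v(s')\geq v(s)$, because $\cL_\xi$ preserves the filtration defined by $v$. As $A(v)\leq S(v)$, it follows that $\Theta(v,\xi)\geq\mathcal J(\zeta)$.

\smallskip
\emph{Case 1: $M$ is not K-semistable.} By Zhuang \cite[Theorem 1.2]{Zhu}, the number $\delta(M)<1$ is the infimum of $A/S$ over $\Aut(M)$-invariant divisorial valuations. Choose such a valuation with
\[
S(v)-A(v)\geq\frac n{n+1}\big(1-\delta(M)\big)S(v)>0.
\]
For rational $\zeta$, the twist $v_\zeta$ is a $\TT$-invariant valuation, divisorial or trivial, such that
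\[
v_\zeta(s)-kA(v_\zeta)=v(s)-kA(v)+\alpha(\zeta)\qquad(0\neq s\in R_{k,\alpha});
\]
see \cite[Proposition 3.8]{Li2} or \cite[Lemma 6.22]{Xu}. By (\ref{bary}),
\[
S(v_\zeta)-A(v_\zeta)=S(v)-A(v),\qquad T(v_\zeta)-S(v_\zeta)=\mathcal J(\zeta).
\]
In particular $v_\zeta$ is not trivial. By the definition of $\delta(M)$, we have $(1-\delta(M))S(v_\zeta)\geq S(v)-A(v)$, and so $S(v_\zeta)\geq\frac n{n+1}S(v)$. Using both inequalities in (\ref{ST}),
\[
\mathcal J(\zeta)\geq\frac{S(v_\zeta)}n\geq\frac{S(v)}{n+1}\geq\frac{T(v)}{(n+1)^2}.
\]

\smallskip
\emph{Case 2: $M$ is K-semistable.} By (a), $M$ is not K-polystable. The K-semistable $\mathbb Q$-Fano varieties of given dimension and volume form a finite type stack with affine diagonal. It has a good moduli space, and its closed points are the K-polystable varieties \cite{ABHX,BLX,LWX,Xu}. Let $W\not\cong M$ be the K-polystable degeneration of $M$. The group $\Gamma=\Aut(W)$ is reductive.

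By the slice theorem \cite[Theorem 4.12]{AHR}, the base change of this stack to an \'etale neighbourhood of $[W]$ in the moduli space is $[Z/\Gamma]$, with $Z$ affine. Thus there are a $\Gamma$-equivariant family over $Z$, a fixed point $z_0$ with fibre $W$, and a point $z\neq z_0$ with fibre $M$. The stabilizer of $z$ is $\Aut(M)$, and $z_0$ lies in the closure of the orbit of $z$ under the identity component $\Gamma^0$.

For a one-parameter subgroup $\rho$ of $\Gamma^0$, consider the limit distribution of its weights on $H^0(W,-kK_W)$ divided by $k$. Let $\|\rho\|$ be its standard deviation. Then $\|\cdot\|^2$ is invariant under conjugation, and it is a positive definite rational quadratic form on the cocharacters of each torus \cite{FM,BHJ}. By Okounkov \cite{Ok}, the limit distribution is the image, under an affine function, of the uniform measure on a convex body in $\R^n$. A convex body with barycentre $0$ and identity covariance lies between the balls of radii $\sqrt{(n+2)/n}$ and $\sqrt{n(n+2)}$ about $0$ \cite[Theorem 4.1]{KLS}. Hence the distribution satisfies
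\begin{equation}\label{KLS}
\|\rho\|\leq(\text{maximum of the support})-(\text{mean})\leq(n+1)\|\rho\|.
\end{equation}

If $\rho(t)z\to z_0$ as $t\to0$, let $o(\rho)$ be the order of vanishing at $t=0$ of the pullback of the ideal of $z_0$. We use Kempf's theorem \cite[Theorem 3.4 and Corollary 3.5]{Ke}. It says that $o(\rho)/\|\rho\|$ attains a positive maximum, and that all maximizers have the same parabolic subgroup
\[
Q=\{\sigma\in\Gamma^0:\ \lim_{t\to0}\rho(t)\sigma\rho(t)^{-1}\text{ exists}\}.
\]
Moreover, $Q$ contains the stabilizer of $z$ in $\Gamma^0$, and every maximal torus of $Q$ contains a maximizer. So $G\subset Q$, and we may choose a maximizer $\rho$ which commutes with $\TT$. For a cocharacter $\zeta$ of $\TT$ and an integer $j>0$ we have $o(j\rho+\zeta)=j\,o(\rho)$, because $\TT$ fixes $z$. Maximality gives $\|j\rho+\zeta\|\geq\|j\rho\|$. Therefore $\rho$ is orthogonal to $\ft$.

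Pulling back the family by $t\mapsto\rho(t)z$ gives a special test configuration of $M$ with central fibre $W$. Let $v$ be its valuation. The Futaki invariant of $W$ vanishes, so $A(v)=S(v)$ by (d). Each $\sigma\in G$ acts on the test configuration by $\rho(t)\sigma\rho(t)^{-1}$ on the fibre over $t$. This action extends across $t=0$, because $G\subset Q$. In the trivialization $M\times\C^*$ it is $\sigma\times\mathrm{id}$. It preserves the divisor $W$, so $v$ is $G$-invariant.

Let $\zeta\in\ft$ be rational, and take a basis of $R_k$ compatible with $v$ and consisting of weight vectors. By (d), the limit distribution of the numbers $(v(s)+\alpha(\zeta))/k$ is a translate of the one associated with $\pm\rho+\zeta$ on $W$. Its mean is $S(v)$ by (\ref{bary}). By (\ref{KLS}) and orthogonality,
\[
\mathcal J(\zeta)\geq\|\pm\rho+\zeta\|\geq\|\rho\|.
\]
For $\zeta=0$ the maximum of the support is $T(v)$. So (\ref{ST}) and (\ref{KLS}) give
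\[
T(v)\leq(n+1)\big(T(v)-S(v)\big)\leq(n+1)^2\|\rho\|.
\]
This proves (\ref{goal}).
\end{proof}

\begin{remark}
In Case 2 we use only the invariance of the valuation under $G$. The induced action of $G$ on $W$ need not be faithful. For the threefold with $G\cong(\C,+)$ discussed in \cite[Example 4.12]{Zhu}, it is trivial.
\end{remark}

\end{document}
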